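\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thm1}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{emf}[thm]{}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\St}{\mathsf S}
\newcommand{\Tw}{\mathsf T}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Vassiliev invariants of Legendrian and framed knots]
{Vassiliev Invariants of Legendrian and Framed Knots: A Short Proof of
Tchernov's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tchernov proved that Legendrian knots and framed knots in a cooriented contact
$3$-manifold have the same Vassiliev invariants, as long as the Euler class of
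the contact bundle vanishes on tori. We give a short elementary proof. It assumes
neither the Fuchs--Tabachnikov stabilization theorem, nor the $h$-principle for
Legendrian curves, nor Legendrian approximation of knots. One explicit formula
for a front with zigzags does the work of all three.
\end{abstract}
\maketitle

\section{Introduction}
We begin with the theorem and its history. The terminology is recalled in
Section~\ref{definitions}.

Let $(M,C)$ be a $3$-manifold with a cooriented contact structure, and let $\cA$
be an Abelian group. Let $\cL$ be a component of the space of Legendrian curves
in $M$, and let $\cF\supset\cL$ be the corresponding component of the space of
framed curves. The following is the main theorem of~\cite{Tchernov}.

\begin{thm1}[Tchernov]\label{first}
If the Euler class of $C$ vanishes on every mapping $S^1\times S^1\to M$, then
restriction is an isomorphism from the group of $\cA$-valued Vassiliev invariants
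of framed knots in $\cF$ onto that of Legendrian knots in $\cL$.
\end{thm1}

(We prove the sharper form given in~\cite[Theorem~3.1.3]{Tchernov}, see
Theorem~\ref{main}.)

The case of the standard $\R^3$ and complex coefficients is due to Fuchs and
Tabachnikov~\cite{FT}. The proof in~\cite{Tchernov}, and its variant
in~\cite{Pseudo}, rest on their theorem that smoothly isotopic Legendrian knots
have Legendrian isotopic stabilizations. To control the numbers of
stabilizations, Tchernov examines the proof of that theorem and applies Gromov's
$h$-principle. He then realizes singular knots by Legendrian approximation and the
$h$-principle, and extends invariants by a recurrence, with separate cases
according to the number of framings of a knot. For arbitrary $M$ the
stabilization theorem was proved by Ding and Geiges~\cite{DG} using convex
surfaces. A parametric version was obtained by Casals and del Pino~\cite{CP} with
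$h$-principle methods, see also Murphy~\cite{Murphy}.

Our proof has a single geometric construction, formula~\eqref{formula}. A stack of
zigzags behaves like a spring: it stays Legendrian and embedded when its height is
changed, provided that the height does not pass through zero. So a knot made of
tall springs, pointing alternately up and down, can follow a deformation of the
contact structure. This one fact shows both that Legendrian representatives of a
framed knot exist and that they are unique, up to double stabilization. Double
stabilization is invertible on Vassiliev invariants, and the theorem follows.
Apart from general position and Darboux charts, we use only the textbook facts
stated in~\ref{operations} and~\ref{classical}.

Several ingredients come from earlier work. The relation behind
Lemma~\ref{invertible} is that of~\cite{FT}, and our formula for the inverse of
restriction is a closed form of the recurrence of~\cite{Tchernov}.
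Proposition~\ref{unique} is a form of the stabilization theorem, so our
contribution there is only the proof. The coordinates in Lemma~\ref{step} are a
version of the neighborhood theorem of~\cite{DG} for knots that are
pseudo-Legendrian in the sense of~\cite{BP}. Controlling slopes by zigzags is
classical, see~\cite[Section~3.3]{Geiges} and, in a setting close to
ours,~\cite[Section~4.2]{DR}. Cutting a rotation of planes into small steps is a
common device in $h$-principles~\cite{EM}.

\section{Conventions and definitions}\label{definitions}
The manifold $M$ is Riemannian and need not be compact, and $\cA$ may have
torsion. We write $C=\ker\alpha$, where $\alpha$ has norm one and gives the
coorientation, and we orient $M$ by $\alpha\wedge d\alpha$. The Euler class of $C$
is $\chi_C$. All paths and families are smooth, and $S^1=\R/\Z$.

A {\em curve\/} is an immersion of $S^1$ and a {\em knot\/} is an embedding. A
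{\em framing\/} is a unit normal field. Any field nowhere tangent to the curve
defines one by projection. A {\em Legendrian\/} curve is one tangent to $C$, and
it is framed by the coorienting normal of $C$. We write $\simeq$ for Legendrian
isotopy and $\approx$ for isotopy of framed knots.

A {\em singular knot\/} $K$ has finitely many transverse double points, numbered
$1,\dots,q$, and no other singularities. For $\sigma\subset\{1,\dots,q\}$ let
$K_\sigma$ be the resolution that is negative exactly at the points of $\sigma$. An
$\cA$-valued isotopy invariant $I$ has {\em order $\le n$\/} if
\begin{equation}\label{order}
\sum_\sigma(-1)^{|\sigma|}I(K_\sigma)=0
\end{equation}
whenever $q=n+1$. Such invariants of Legendrian knots in $\cL$ form a group $V_n$,
those of framed knots in $\cF$ form a group $W_n$, and $\phi:W_n\to V_n$ is the
restriction. A {\em Vassiliev invariant\/} is one of order $\le n$ for some $n$.

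\begin{emf}\label{operations}{\em The operations $\Tw$ and $\St$.}
Let $\Tw$ add two negative twists to a framing. This can be done by a homotopy in
a small ball, in which a kink passes through itself. So $\Tw$ permutes the
isotopy classes of knots, and of singular knots, in $\cF$, and
$(\Tw J)(K)=J(\Tw K)$ defines an automorphism of $W_n$.

In a chart with contact form $dz-y\,dx$, the {\em front\/} of a Legendrian arc is
its projection to the $(x,z)$-plane, and $y$ is the slope of the front. A
{\em stabilization\/} inserts an ascending or a descending zigzag (an embedded arc
with two cusps) into the front. The two stabilizations are well defined on
Legendrian isotopy classes, they commute, and each changes the framed knot by one
negative twist~\cite[Section~2.7]{Etnyre}. Let $\St$ insert one zigzag of each
kind. Then $\St L\approx\Tw L$.
\end{emf}

\begin{emf}\label{classical}{\em Three classical facts.}
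Two immersed plane arcs that agree near their ends, and whose tangents turn
through the same total angle, are regularly homotopic relative to the ends
(Whitney). A mapping of an annulus to $S^2$ that sends the boundary to a point and
has degree zero is null-homotopic relative to the boundary (Hopf). Any tangent
vector of $M$ extends to a contact vector field supported in a given neighborhood
of its base point (cut off a contact Hamiltonian).
\end{emf}

\begin{emf}\label{degree}{\em The degree of a path of framed curves.}
For a curve $K$ with framing $\nu$, let $b$ be the unit field that makes
$(\dot K,b,\nu)$ a positive orthogonal frame, and put
\[
a_K=\bigl(\alpha(\dot K),\alpha(b),\alpha(\nu)\bigr):S^1\to\R^3\setminus 0 .
\]
If $K$ is Legendrian with its natural framing, then $a_K\equiv(0,0,1)$. So for a
path $K_t$ of framed curves with Legendrian ends, $a/|a|$ maps the annulus
$[0,1]\times S^1$ to $S^2$ and its boundary to a point. We call the degree of this
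mapping the {\em degree of the path}. It is additive, and it is zero for a path of
Legendrian curves. A closed path sweeps out a torus $\mu:S^1\times S^1\to M$, and
the frames identify $\mu^*C$ with $a^\perp=(a/|a|)^*TS^2$. Hence for a closed path
\begin{equation}\label{euler}
\chi_C(\mu)=2\deg(K_t).
\end{equation}
\end{emf}

\begin{emf}\label{thickening}{\em Thickenings.}
Let $U=S^1\times D^2$ have coordinates $(x,y,z)$, and let $c$ be its core
$y=z=0$, framed by $\partial_z$. Knots in $U$ lie in its interior, and to
{\em shrink\/} $U$ is to decrease the radius of $D^2$. The {\em thickening\/} of a
path $K_t$ of framed curves is
\[
e_t:U\to M,\qquad e_t(x,y,z)=\exp_{K_t(x)}\bigl(y\,b_t(x)+z\,\nu_t(x)\bigr).
\]
After shrinking $U$, all the $e_t$ are orientation preserving immersions, and they
are embeddings if all the $K_t$ are knots. Along $c$ the coefficients of
$e_t^*\alpha$ are $a_{K_t}$.
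\end{emf}

\begin{emf}{\em Cubes.}
A homotopy is {\em supported\/} in an open ball if the points that move stay in a
compact subset of the ball. A {\em $q$-cube\/} is a Legendrian knot together with
$q$ Legendrian homotopies of it that are supported in disjoint balls and end at
knots. Its {\em vertex\/} $L_\sigma$, $\sigma\subset\{1,\dots,q\}$, is the result of
performing the homotopies with numbers in $\sigma$.
\end{emf}

\section{The isomorphism of the groups of Vassiliev invariants}

\begin{emf}{\em Conditions on $\cF$.}
The hypothesis appears in~\cite{Tchernov} in two forms.
\begin{itemize}
\item[(E)] $\chi_C(\mu)=0$ for every $\mu:S^1\times S^1\to M$ such that
$\mu|_{0\times S^1}$ is freely homotopic to the curves of $\cF$.
\item[$(*)$] Infinitely many components of the space of Legendrian curves lie in
$\cF$.
\end{itemize}
They are equivalent by~\cite[Proposition~3.1.4]{Tchernov}, but we do not use that
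result. The assumption of Theorem~\ref{first} gives (E) for every $\cF$.
\end{emf}

\begin{thm}\label{main}
If $\cF$ satisfies {\rm (E)} or $(*)$, then $\phi:W_n\to V_n$ is an isomorphism for
every $n$ and every Abelian group $\cA$.
\end{thm}

The proof is in Subsection~\ref{proofmain}. It uses the next two Propositions,
which hold in every cooriented contact $3$-manifold.

\begin{prop}\label{unique}
Let $K_t$ be a path of framed curves that has Legendrian ends and degree zero. Then
$K_0$ and $K_1$ are Legendrian homotopic. If all the $K_t$ are knots, then
$\St^mK_0\simeq\St^mK_1$ for some $m\ge0$.
\end{prop}

\begin{prop}\label{exist}
Let $K\in\cF$ be a singular knot with $q\ge0$ double points. Then there are
$m\ge0$ and a $q$-cube in $\cL$ with $L_\sigma\approx\Tw^mK_\sigma$ for all $\sigma$.
\end{prop}

In Subsections~\ref{proofunique} and~\ref{proofexist} we deduce both from one
statement about the solid torus, which is proved in
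Subsection~\ref{prooftransport}.

\begin{prop}\label{transport}
Let $\xi_{t,r}$, $(t,r)\in[0,1]^2$, be a family of cooriented contact structures on
$U$ such that $c$ is Legendrian for every $\xi_{t,0}$. Then there are $m\ge0$ and a
family of knots $\Lambda_t$ in $U$ such that $\Lambda_t$ is Legendrian for
$\xi_{t,1}$, and $\Lambda_t\simeq\St^mc$ in $U$ for each $t$ at which $\xi_{t,r}$
does not depend on $r$.
\end{prop}

\section{Proofs}
\subsection{Three local Lemmas}

\begin{lem}\label{cube}
If $I\in V_n$, then $\sum_\sigma(-1)^{|\sigma|}I(L_\sigma)=0$ for every
$(n+1)$-cube in $\cL$.
\end{lem}

\begin{proof}
Contact flows with small support, applied to one branch at a time, can displace
the branch in any direction and turn its tangent within $C$. So by general position
each homotopy can be perturbed, inside its ball, to a sequence of isotopies and
passages through a transverse double point. The change of $I$ along it is the sum
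of the jumps at these passages. Expand the alternating sum in this way in each
ball. The result is a signed sum of expressions~\eqref{order}, one for each choice
of a passage in every ball.
\end{proof}

\begin{lem}\label{invertible}
The knot $\St L$ is obtained from $L$ by a Legendrian homotopy supported in an
arbitrarily small ball about any point of $L$. The formula $(\St I)(L)=I(\St L)$
defines an automorphism of $V_n$, and $\phi\,\Tw=\St\,\phi$.
\end{lem}

\begin{proof}
Take a Darboux chart in which $L$ is the $x$-axis. Legendrian arcs that agree with
the axis near their ends correspond to immersed arcs in the $(x,y)$-plane that
agree with the axis near their ends and have $\int y\,dx=0$. The projections of the
two zigzags to this plane are mirror images, so their turning angles cancel.
Whitney's theorem gives a regular homotopy from a straight segment to the
projection of the double zigzag. Keep $\int y\,dx=0$ during the homotopy by adding
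to $y$ a multiple of a fixed bump function near one end. The resulting Legendrian
homotopy is made small by the contact dilation
$(\lambda x,\lambda y,\lambda^2z)$.

Thus $\St$ preserves $\cL$. A singular knot can be stabilized away from its double
points, so $\St$ maps $V_n$ to itself. Perform the homotopy in $n+1$ disjoint balls.
This gives a cube with $L_\sigma\simeq\St^{|\sigma|}L$, and Lemma~\ref{cube} says
that $(1-\St)^{n+1}=0$ on $V_n$. Hence $\St$ has the inverse
$\sum_{i=0}^n(1-\St)^i$. The last identity follows from $\St L\approx\Tw L$.
\end{proof}

\begin{lem}[the spring]\label{spring}
For each $k\ge1$ there is an embedded arc $(X,Y,Z)(s)$, $s\in[0,1]$, with
$dZ=Y\,dX$ and the following properties.
\begin{itemize}
\item[{\bf a}] It equals $(s,0,0)$ near $s=0$ and $(s,0,1)$ near $s=1$.
\item[{\bf b}] $0<X<1$ for $0<s<1$, $\ |Y|<2/k$, and $0\le Z\le1$.
\item[{\bf c}] Relative to its ends and within the slab $0<X<1$, it is Legendrian
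isotopic to an arc whose front is a graph with $k$ ascending zigzags inserted.
\end{itemize}
\end{lem}

\begin{proof}
Put $\Theta=(2k+1)\pi$. The helix
\[
X=\frac12-\frac{\cos\theta}4,\qquad Y=\frac{8\sin\theta}{\Theta},\qquad
Z=\frac{\theta-\sin\theta\cos\theta}{\Theta},\qquad 0\le\theta\le\Theta,
\]
is Legendrian, goes from $(\frac14,0,0)$ to $(\frac34,0,1)$, and has
$|Y|\le8/\Theta<2/k$. Prolong it by two segments parallel to the $X$-axis. Near each
junction the front is the graph of a monotone $C^1$ function. Smooth it, keeping
it monotone, and reparametrize. This gives {\bf a} and {\bf b}.

The front has $2k$ cusps, and it is embedded because $Z$ increases along the helix.
It stays embedded if we keep $Z$ and multiply $\dot X$ by a positive function that
equals $1$ near the ends and preserves $\int\dot X\,ds$. Deform this function
linearly from $1$ to one that is very small on the $k$ leftward branches. The
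front then separates into $k$ ascending zigzags, which gives {\bf c}.
\end{proof}

\subsection{Proof of Proposition~\ref{transport}}\label{prooftransport}
We first treat contact structures that are not too far apart.

\begin{lem}\label{step}
Let $\xi_t$ and $\xi'_t$, $t\in[0,1]$, be families of cooriented contact structures
on $U$, and let $v_t$ be a family of vector fields transverse to both. Let $L_t$ be
a family of $\xi_t$-Legendrian knots. Then there are $m\ge0$ and a family of
$\xi'_t$-Legendrian knots $\Lambda_t$ such that $\Lambda_t\simeq\St^mL_t$ in $U$
whenever $\xi_t=\xi'_t$.
\end{lem}

\begin{proof}
{\em Coordinates.} The field $v_t$ is nowhere tangent to $L_t$, so the projection of
$\dot L_t$ to $\xi'_t$ along $v_t$ is nonzero. Turn this projection through a right
angle in $\xi'_t$, and extend the result to a field $w_t$ tangent to $\xi'_t$. Then
$(\dot L_t,w_t,v_t)$ is a frame along $L_t$. Define coordinates $(x,u,z)$ near $L_t$
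by starting at $L_t(x)$, following $v_t$ for time $z$, and then following $w_t$ for
time $u$.

Here $\partial_u$ is tangent to $\xi'_t$ and $\partial_z$ is transverse to it, so
$\xi'_t=\ker(dz-p_t\,dx)$ for a function $p_t$. The contact condition says that
$\partial p_t/\partial u\ne0$. Put $g_t(x)=p_t(x,0,0)$, and replace $u$ by the
coordinate $y=p_t-g_t(x)$. By compactness we get, for some $\eps>0$, a family of
embeddings of $Q=S^1\times(-\eps,\eps)^2$ into $U$ in which $L_t$ is the core and
\[
\xi'_t=\ker\bigl(dz-(y+g_t(x))\,dx\bigr).
\]
If $\xi_t=\xi'_t$, then $g_t=0$.

{\em The formula.} Choose an even $N$ such that $|g_t|<N\eps/4$ for all $t$, and put
\[
z_j=(-1)^j\frac\eps2,\qquad h_j=z_{j+1}-z_j-\int_{j/N}^{(j+1)/N}g_t .
\]
Then $\frac34\eps<|h_j|<\frac54\eps$. Take the spring with $k=4N$, and let
$\Lambda_t$ consist of the arcs
\begin{equation}\label{formula}
x=\frac{j+X(s)}N,\qquad y=Nh_jY(s),\qquad z=z_j+h_jZ(s)+\int_{j/N}^{x}g_t ,
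\end{equation}
where $j=0,\dots,N-1$.

On these arcs $dz=h_jY\,dX+g_t\,dx=(y+g_t)\,dx$, so they are Legendrian. Near
$x=j/N$ both adjacent arcs are given by $y=0$, $z=z_j+\int_{j/N}^xg_t$, and
$z_N=z_0$. So they form a smooth closed curve, which depends smoothly on $t$. It
lies in $Q$, because $|y|<\frac58\eps$ and
\[
|z|=\Bigl|(1-Z)z_j+Zz_{j+1}+\int_{j/N}^xg_t-Z\int_{j/N}^{(j+1)/N}g_t\Bigr|
<\frac\eps2+\frac\eps4+\frac\eps4 .
\]
Since $h_j\ne0$, each arc is the image of the spring under a diffeomorphism. The
interiors of the arcs lie over disjoint intervals of $x$. Hence $\Lambda_t$ is a
knot.

{\em The case $g_t=0$.} The signs of the $h_j$ alternate. By
Lemma~\ref{spring}{\bf c}, the knot $\Lambda_t$ is Legendrian isotopic in
$S^1\times\R^2$ to one whose front is a graph with $m=kN/2$ zigzags of each kind.
It is therefore Legendrian isotopic to $\St^m$ of the core. The contact
contractions $(x,\lambda y,\lambda z)$, $0<\lambda\le1$, map $Q$ into itself, and
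for small $\lambda$ they carry the whole isotopy into $Q$. So
$\Lambda_t\simeq\St^mL_t$ in $Q$.
\end{proof}

To prove the Proposition, use uniform continuity to choose $0=r_0<\dots<r_l=1$ such
that the Euclidean unit normal field of $\xi_{t,r_i}$ is transverse to
$\xi_{t,r_{i+1}}$ on all of $U$, for all $t$ and $i$. This choice does not involve
any knot. Start with $L_t=c$ and apply Lemma~\ref{step} to the pairs
$\xi_{t,r_i},\xi_{t,r_{i+1}}$ in turn. The exponents of $\St$ add up. \qed

\subsection{Proof of Proposition~\ref{unique}}\label{proofunique}
Let $e_t$ be the thickening of $K_t$. Since the degree is zero, Hopf's theorem
gives a family $a_{t,r}:S^1\to\R^3\setminus0$ with $a_{t,1}=a_{K_t}$ that equals
$(0,0,1)$ when $r=0$ or $t\in\{0,1\}$. Regard $a_{t,r}=(A_1,A_2,A_3)$ as the form
$A_1\,dx+A_2\,dy+A_3\,dz$ on $U$, with coefficients independent of $y$ and $z$. Put
$\rho=t(1-t)(1-r)$, and for a constant $\lambda$ put
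\[
\alpha_{t,r}=e_t^*\alpha+a_{t,r}-a_{t,1}
+\lambda\rho\,\bigl(A_1y\,dz+(A_2z-A_3y)\,dx\bigr).
\]
Where $\rho=0$ this is $e_t^*\alpha$. At the points of $c$ we have
$\alpha_{t,r}=a_{t,r}$ and
\[
\alpha_{t,r}\wedge d\alpha_{t,r}
=\bigl(\kappa+\lambda\rho\,|a_{t,r}|^2\bigr)\,dx\wedge dy\wedge dz ,
\]
where $\kappa(t,r,x)$ does not depend on $\lambda$ and is positive where $\rho=0$. On
the compact set $\{\kappa\le0\}$ the function $\rho|a_{t,r}|^2$ has a positive lower
bound. So for large $\lambda$ all the $\alpha_{t,r}$ are contact forms along $c$,
and after shrinking $U$ they are contact forms on $U$.

Along $c$ we have $\alpha_{t,0}=dz$, so Proposition~\ref{transport} applies to
$\xi_{t,r}=\ker\alpha_{t,r}$. Since $\xi_{t,1}=e_t^*C$, the curves
$e_t\circ\Lambda_t$ form a Legendrian homotopy in $M$. For $t=0,1$ we have
$\Lambda_t\simeq\St^mc$, so by Lemma~\ref{invertible} the ends of this homotopy are
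Legendrian homotopic to $K_0$ and $K_1$. If the $K_t$ are knots, then the $e_t$ are
embeddings, and
$\St^mK_0\simeq e_0\circ\Lambda_0\simeq e_1\circ\Lambda_1\simeq\St^mK_1$. \qed

\subsection{Proof of Proposition~\ref{exist}}\label{proofexist}
Choose a path $K_t$ in $\cF$ from a curve $K_0\in\cL$ to $K_1=K$, and let $e_t$ be
its thickening.

We resolve the double points of $K$ by contact flows. For the $i$-th double point
take a short interval $\Delta_i\subset S^1$ about one of its two preimages. Take
disjoint balls $B_i$ about the double points, so small that $\overline B_i$ misses
$K(\partial\Delta_i)$. Let $\varphi_i^{s}$ be a contact flow supported in $B_i$ whose
velocity at the double point is transverse to the plane of the two branches. For
$\tau\in\R^q$ put
\[
f_\tau=\varphi_i^{\tau_i}\circ e_1\ \text{ on }\Delta_i\times D^2,\qquad
f_\tau=e_1\ \text{ elsewhere}.
\]
After shrinking $U$, these are immersions $U\to M$ with $f_\tau^*C=e_1^*C$. For a
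small $\delta>0$ the framed curves $f_\tau\circ c$, $\tau\in\{\pm\delta\}^q$, are the
$2^q$ resolutions of $K$. Write $f_\sigma$ for the mapping that gives $K_\sigma$, and
shrink $U$ so that every $f_\sigma$ is an embedding. (If $q=0$, the only such
mapping is $e_1$.)

Apply Proposition~\ref{transport} to $\xi_{t,r}=e_{tr}^*C$, which equals $e_0^*C$
when $r=0$ or $t=0$. Put $L_\sigma=f_\sigma\circ\Lambda_1$. Varying $\tau_i$ in
$f_\tau\circ\Lambda_1$ is a Legendrian homotopy supported in $B_i$, so the knots
$L_\sigma$ are the vertices of a $q$-cube. They are Legendrian homotopic to
$e_1\circ\Lambda_1$, and hence to $e_0\circ\Lambda_0$. This curve is in $\cL$,
because $\Lambda_0\simeq\St^mc$ is Legendrian homotopic to $c$.

Finally, the knots $\Lambda_t$, framed by the normals of $\xi_{t,1}$, form a framed
isotopy in $U$. Thus $\Lambda_1\approx\Lambda_0\approx\Tw^mc$ in $U$. Applying the
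embedding $f_\sigma$ gives $L_\sigma\approx\Tw^mK_\sigma$. \qed

\subsection{Proof of Theorem~\ref{main}}\label{proofmain}

\begin{emf}\label{psi}{\em The inverse of $\phi$ under condition\/} (E).
Let $I\in V_n$. For a knot $K\in\cF$, Proposition~\ref{exist} with $q=0$ gives
$m\ge0$ and a knot $L\in\cL$ with $L\approx\Tw^mK$. Put
\[
\psi(I)(K)=(\St^{-m}I)(L).
\]

This value does not change when $(m,L)$ is replaced by $(m+1,\St L)$. So it is
enough to compare two choices $L$ and $L'$ with the same $m$. They are joined by a
framed isotopy. Close it up by a path in $\cL$, which contributes nothing to the
degree. By~\eqref{euler} and (E), the isotopy has degree zero.
Proposition~\ref{unique} gives $\St^lL\simeq\St^lL'$ for some $l$, so the two
choices give the same value. Thus $\psi(I)$ is a well-defined invariant of framed
knots.

If $K\in\cF$ has $n+1$ double points, then Proposition~\ref{exist} and
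Lemma~\ref{cube} give
\[
\sum_\sigma(-1)^{|\sigma|}\psi(I)(K_\sigma)
=\sum_\sigma(-1)^{|\sigma|}(\St^{-m}I)(L_\sigma)=0 .
\]
Hence $\psi(I)\in W_n$.

For $K\in\cL$ we may take $m=0$ and $L=K$, so $\phi\psi(I)=I$. For $J\in W_n$,
Lemma~\ref{invertible} gives
\[
\psi(\phi J)(K)=(\St^{-m}\phi J)(L)=(\phi\,\Tw^{-m}J)(L)=J(\Tw^{-m}L)=J(K).
\]
So $\psi$ is inverse to $\phi$. In particular, Theorem~\ref{first} is proved.
\end{emf}

\begin{emf}{\em Condition $(*)$ implies\/} (E).
Suppose that $\chi_C(\mu)=d\ne0$ for a torus $\mu$ as in (E), and fix $L\in\cL$.
Deform $\mu$ so that $\mu|_{0\times S^1}=L$ and, by general position, every
$\mu|_{t\times S^1}$ is an immersion. Carry the framing of $L$ twice around this loop
of curves. It returns with an even number of extra twists, which we remove by a
homotopy in a ball. We get a closed path in $\cF$ whose torus is homologous to
$2\mu$. By~\eqref{euler} its degree is $d$.

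Consequently every Legendrian curve in $\cF$ can be reached from $L$ by a path whose
degree is one of $1,\dots,|d|$. Two curves reached with the same degree are joined
by a path of degree zero, so they are Legendrian homotopic by
Proposition~\ref{unique}. Thus $\cF$ contains at most $|d|$ components of the space
of Legendrian curves, and $(*)$ fails. This completes the proof of
Theorem~\ref{main}. \qed
\end{emf}

\begin{rem}
In~\ref{psi}, condition (E) served only to show that $\St^{-m}I$ takes the same
value on $L$ and $L'$. So the argument also proves~\cite[Theorem~3.1.1]{Tchernov}:
with no hypothesis on $\chi_C$, the mapping $\phi$ is an isomorphism exactly when no
element of $V_n$ distinguishes two framed isotopic knots of $\cL$. The examples
in~\cite[Section~4]{Tchernov} show that this can fail without (E).
\end{rem}

\end{document}
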